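\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ER}{Erd\H{o}s-Rado}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\dag\medskip}

\title{Erd\H{o}s-Rado Classes Without Homogeneous Substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney proved that a class of index structures with an \ER{} theorem satisfies Morley's Omitting Types Theorem. We weaken the hypothesis to one that is necessary and sufficient. From strongly compact cardinals, we show that the conclusion is preserved when index classes are stacked into trees of any height. Weakly compact cardinals suffice for ordinary trees of every height and for trees with unnamed levels. We deduce, in ZFC, that Boney's hypothesis is not necessary even for universal classes in a countable language.
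\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to build generalized indiscernibles over index classes that have no \ER{} theorem. Morley \cite{morley} used the \ER{} Theorem to extract order indiscernibles from a large structure in such a way that every finite tuple of them has a type already realized in that structure. This is what allows Ehrenfeucht-Mostowski models to omit types. Boney \cite{boney} calls an index class $\cK$ an \emph{\ER{} class} if the same extraction works for $\cK$-indiscernibles. He calls it a \emph{combinatorial \ER{} class} if colorings of $n$-tuples from its big members have big homogeneous substructures. His main result links the two notions.

\begin{fact}[Generalized Morley's Omitting Types Theorem, {\cite[Theorem 4.3]{boney}}]\label{boney-fact}
Every combinatorial \ER{} class is a cofinal \ER{} class.
\end{fact}

Two matters are left open in \cite{boney}. The first is the converse, which is proved there only for a strengthening of the conclusion and is suspected to fail. The second is the range of the conclusion. Trees of height $\omega$ need a separate argument, and no result is given for taller trees. We prove the following.

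\begin{theorem}\label{main-thm}\
\begin{enumerate}
\item Fact \ref{boney-fact} holds with homogeneous families of finite sets in place of homogeneous substructures. The resulting hypothesis is equivalent to the conclusion (Theorem \ref{exact-thm}).
\item Assume there is a proper class of strongly compact cardinals. Let $\gamma$ be any ordinal and let $\cK_\xi$, for $\xi<\gamma$, be universal relational \ER{} classes. Then the trees whose successor sets at level $\xi$ carry structures from $\cK_\xi$ form a cofinal \ER{} class (Corollary \ref{tree-cor}).
\item Assume there is a proper class of weakly compact cardinals. Then trees of height $\gamma$ form a cofinal \ER{} class for every $\gamma$, and so do trees with unnamed levels (Corollary \ref{tree-cor} and Theorem \ref{str-thm}).
\item In ZFC, there is a universal \ER{} class in a countable language that is not combinatorial \ER{} for any bigness notion (Theorem \ref{converse-thm}).
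\end{enumerate}
\end{theorem}

Trees of height greater than $\omega$ never form a combinatorial \ER{} class (Proposition \ref{nocomb-prop}), so Fact \ref{boney-fact} cannot give (2) or (3). As an application, for classes interpretable in trees with unnamed levels, weakly compact cardinals make the \ER{} property equivalent to the \emph{finite} Ramsey property (Corollary \ref{ramsey-cor}).

For first-order theories, tree indiscernibles of every height are due to Shelah \cite[Chapter VII]{shc}, and the proof uses compactness. With types omitted, height $\omega$ is handled in ZFC by Baldwin and Shelah \cite{bs} and by Boney \cite{boney}. The closest earlier result is that of Grossberg and Shelah \cite{gs}, who treat height $\omega+1$ from large cardinals; see also \cite[Theorem 1.19]{e59}. Shelah \cite{sh1176} obtains partition theorems for expanded trees by forcing. Our concern is with the greater heights, with arbitrary structures on the successor sets, and with unnamed levels.

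Morley's argument runs through countably many stages and gives up some bigness at each one. At uncountable height there are uncountably many levels to treat, and no single homogeneous substructure treats them all. We instead choose a separate rule at each level for joining finite configurations. We refine the coloring on the way up the tree so that a rule can accept \emph{whatever} the higher levels produce.

We make no claim that the large cardinal hypotheses are optimal. We do not decide whether trees with unnamed levels form an \ER{} class in ZFC, or whether trees of height $\omega$ form a combinatorial one.

\subsection{Outline}
Section \ref{prelim-sec} recalls the definitions and translates them into colorings. Section \ref{exact-sec} proves the exact form of Fact \ref{boney-fact}. Section \ref{tree-sec} contains the main work, the theorem on trees. Section \ref{further-sec} refutes the converse and shows that the levels must be well-ordered. Section \ref{app-sec} gives the applications.

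\subsection{Conventions}
We write $[I]^{<\omega}$ for the set of \emph{nonempty} finite subsets of $I$. A finite subset of a linear order is identified with its increasing enumeration. The letters $\mu,\theta,\Theta,\sigma,\Sigma$ denote infinite cardinals. A $\theta$-coloring is a function with at most $\theta$ values.

\section{Preliminaries}\label{prelim-sec}

\subsection{Index classes and blueprints}
We use the framework of \cite{boney}. An \emph{ordered abstract class} $\cK$ is a class of linearly ordered structures with a strong substructure relation $\leq_\cK$. Let $S_\cK$ be the set of $\cK$-types of nonempty finite increasing tuples. If $p$ has length $n$ and $\emptyset\neq s\subseteq n$, then $p^s$ is the type of the subtuple indexed by $s$. The class is \emph{universal} if it is closed under substructures and unions of chains and $\leq_\cK$ is the substructure relation. In that case $\cK$-types are quantifier-free types.

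A \emph{bigness notion} specifies, for each cardinal $\lambda$, a nonempty class of \emph{$\lambda$-big} members. These classes decrease with $\lambda$ and are closed under $\leq_\cK$-extensions, and every $\aleph_0$-big member realizes all types. A \emph{blueprint} in a language $\tau$ is a map $\Phi$ from $\cK$-types to quantifier-free $\tau$-types of the same length such that $\Phi(p^s)=\Phi(p)^s$. We suppress its value on the type of the empty tuple, which the other values determine.

\begin{defin}[{\cite{boney}}]
Let $\cK$ be an ordered abstract class with a bigness notion.
\begin{enumerate}
\item $\cK$ is \emph{combinatorial \ER}, witnessed by $F$, if the following holds for all $\theta<\lambda$ and $n<\omega$. For every $F(\lambda,n)$-big $I$ and every $\theta$-coloring of $[I]^n$, there is a $\lambda$-big $J\leq_\cK I$ on which the color depends only on the type.
\item $\cK$ is \emph{$(\mu,\chi)$-\ER} if the following holds whenever $I$ is $\chi$-big and $f$ is an injection of $I$ into a structure $M$ in a language of size $\leq\mu$. There is a blueprint $\Phi$ such that every $p\in S_\cK$ has a realization $u$ in $I$ for which $f(u)$ has type $\Phi(p)$.
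\item $\cK$ is \emph{cofinally $(\mu,\chi)$-\ER} if the following holds whenever $f_\lambda:I_\lambda\to M_\lambda$, for cardinals $\lambda<\chi$, are injections of $\lambda$-big structures into structures in one language of size $\leq\mu$. There is a blueprint $\Phi$ such that every $p\in S_\cK$ has a realization as in (2) for cofinally many $\lambda<\chi$.
\end{enumerate}
We drop the prefix $(\mu,\chi)$ when every $\mu$ has such a $\chi$.
\end{defin}

\subsection{Systems and patterns}

\begin{defin}\
\begin{enumerate}
\item A \emph{system} is a set $X$ in which every $x$ has a finite length $\ell(x)\geq1$ and has restrictions $x^s\in X$ of length $|s|$, for $\emptyset\neq s\subseteq\ell(x)$. We require that $x^{\ell(x)}=x$ and that restrictions compose as they do for tuples. A \emph{subsystem} is a subset closed under restrictions.
\item A \emph{system over} a system $S$ is a system $X$ with a map $\tp:X\to S$ that preserves lengths and restrictions. It is \emph{full} if this map is onto.
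\item For a coloring $c$ of $X$ and a partial function $\phi$ on $S$, let
$$X_{c,\phi}=\{x\in X: c(x^s)=\phi(\tp(x^s))\text{ whenever the right side is defined}\}.$$
This is a subsystem. A total $\phi$ is a \emph{pattern} for $c$ if $X_{c,\phi}$ is full.
\item $X$ is \emph{$\theta$-Morley} if every $\theta$-coloring of $X$ has a pattern. It is \emph{${<}\kappa$-Morley} if it is $\theta$-Morley for all $\theta<\kappa$.
\end{enumerate}
\end{defin}

For $I\in\cK$, the set $[I]^{<\omega}$ is a system over $S_\cK$, and we apply these terms to $I$ itself. A system with a $\theta$-Morley subsystem is $\theta$-Morley.

\begin{prop}\label{translate-prop}
$\cK$ is $(\mu,\chi)$-\ER{} iff every $\chi$-big member is $2^\mu$-Morley.
\end{prop}

\pf Given $f:I\to M$, color $u$ by the quantifier-free type of $f(u)$. There are at most $2^\mu$ colors, and a pattern is a blueprint as required. Conversely, given $c:[I]^{<\omega}\to\mathcal P(\mu)$, put relations $R_{n,i}=\{u\in[I]^n:i\in c(u)\}$ on $I$. The type of $u$ in this structure determines $c(u)$, so a blueprint for the identity map gives a pattern for $c$.\done

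In these terms the classical theorem reads as follows.

\begin{fact}[Morley, Chang; see {\cite[Theorem 4.3 and Remark 4.5]{boney}}]\label{morley-fact}
Every linear order of size at least $\beth_{(2^\mu)^+}$ is $2^\mu$-Morley.
\end{fact}

\subsection{Our examples}

\begin{example}[Trees of structures]
Let $\bar\cK=\seq{\cK_\xi:\xi<\gamma}$ be ordered universal classes in relational languages. A \emph{$\bar\cK$-tree} is a set $T$ of sequences of length $\leq\gamma$, closed under initial segments, with the following extra data. For each $t\in T$ of length $\xi$ that has successors, the set $\{a:t^\frown a\in T\}$ carries a structure $J_t\in\cK_\xi$.

The language has predicates for the levels, the restriction maps $t\mapsto t\rest\xi$, the tree order, the meet, the lexicographic order, and the relations of the $J_t$, read on siblings. Up to isomorphism these trees form an ordered universal class $\Tr(\bar\cK)$.

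A nonempty $T$ is \emph{complete} if every node of length $<\gamma$ has a successor and $T$ contains the union of each of its chains. Given bigness notions for the $\cK_\xi$, a tree is \emph{$\lambda$-big} if it has a complete subtree in which every $J_t$ is $\lambda$-big.
\end{example}

\begin{example}[Trees of height $\gamma$]
When every $\cK_\xi$ is the class of linear orders, with cardinality as bigness, we get the class $\cK^{(\gamma+1)-tr}$ of trees of height $\gamma+1$. For limit $\gamma$, deleting level $\gamma$ gives $\cK^{\gamma-tr}$ and its bigness notion.
\end{example}

\begin{example}[Trees with unnamed levels]
$\cK^{str}$ consists of the structures whose finitely generated substructures embed into $({}^{<\omega}\omega;\lhd,\wedge,<_{lex},<_{len})$, where $<_{len}$ compares lengths. For infinite $\lambda$, a member is $\lambda$-big if it contains a copy of ${}^{<\lambda}\lambda$. This class indexes the str-indiscernibles of \cite{kks}.
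\end{example}

\section{Ranks and the Generalized Morley's Omitting Types Theorem}\label{exact-sec}

The advantage of subsystems over substructures is that we can pass to a homogeneous one at no cost.

\begin{lemma}\label{noloss-lem}
Let $X$ be a $\Theta$-Morley system over $S$, where $\Theta=2^{(\theta^{|S|})}$ and $S\neq\emptyset$. Then every $c:X\to\theta$ has a pattern $\phi$ such that $X_{c,\phi}$ is again $\Theta$-Morley.
\end{lemma}

\pf Suppose not. For each $\phi:S\to\theta$, choose $c_\phi:X_{c,\phi}\to\Theta$ with no pattern, and extend it to $X$ by $0$. The coloring $x\mapsto(c(x),\seq{c_\phi(x)}_\phi)$ has at most $\Theta$ values, so it has a pattern $(\phi^*,\seq{\psi_\phi}_\phi)$. The elements that witness this lie in $X_{c,\phi^*}$. They show that $\psi_{\phi^*}$ is a pattern for $c_{\phi^*}$, a contradiction.\done

For the rest of this section, fix any decomposition $S_\cK=\bigcup_{k<\omega}S_k$.

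\begin{defin}
Let $X$ be a system over $S_\cK$. By recursion on $\alpha$, say that $\rk_\theta(X)\geq\alpha$ if $X$ is full and, for all $\beta<\alpha$, $k<\omega$ and $c:X\to\theta$, there is $\phi:S_k\to\theta$ with $\rk_\theta(X_{c,\phi})\geq\beta$.
\end{defin}

By induction, the rank of a system is at least the rank of any subsystem.

\begin{theorem}\label{exact-thm}
Let $\cK$ be an ordered abstract class with a bigness notion.
\begin{enumerate}
\item Let $\theta=2^\mu$ and $g=\theta+\sup_k\theta^{|S_k|}$, and let $\chi$ be a limit cardinal of cofinality $>g$. Suppose that for each $\alpha<g^+$ there is $\lambda<\chi$ such that $\rk_\theta(I)\geq\alpha$ for all $\lambda$-big $I$. Then $\cK$ is cofinally $(\mu,\chi)$-\ER.
\item The following are equivalent:
\begin{enumerate}
\item for all $\theta$ and $\alpha$, there is $\lambda$ such that $\rk_\theta(I)\geq\alpha$ for all $\lambda$-big $I$;
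\item $\cK$ is a cofinal \ER{} class;
\item $\cK$ is an \ER{} class.
\end{enumerate}
\end{enumerate}
\end{theorem}

\pf For (1) we follow Morley's argument. Given the maps $f_\lambda:I_\lambda\to M_\lambda$, let $c_\lambda(u)$ be the quantifier-free type of $f_\lambda(u)$, coded in $\theta$. We build $\phi_k:S_k\to\theta$ so that the systems
$$X^0_\lambda=[I_\lambda]^{<\omega},\qquad X^{k+1}_\lambda=(X^k_\lambda)_{c_\lambda,\phi_k}$$
satisfy
\begin{equation}\label{persist-eq}
\text{for each }\alpha<g^+,\text{ there are cofinally many }\lambda<\chi\text{ with }\rk_\theta(X^k_\lambda)\geq\alpha.
\end{equation}

{\bf This is enough:} Given $p\in S_\cK$, take any $k$ such that all restrictions of $p$ lie in $\bigcup_{j<k}S_j$. For cofinally many $\lambda$, the system $X^k_\lambda$ is full and so contains a realization of $p$. This shows that the $\phi_j$ agree on common arguments, and that their union is a blueprint as required.

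{\bf Construction:} For $k=0$, (\ref{persist-eq}) is the hypothesis. Suppose it holds for $k$ but that each choice $\phi$ of $\phi_k$ fails, with rank $\alpha_\phi<g^+$ and for all $\lambda\geq\lambda_\phi$. There are at most $g$ choices, so $\alpha=\sup\alpha_\phi<g^+$ and $\lambda_*=\sup\lambda_\phi<\chi$. Take $\lambda\geq\lambda_*$ with $\rk_\theta(X^k_\lambda)\geq\alpha+1$. The definition of rank gives a $\phi$ that contradicts the choice of $\alpha_\phi$ and $\lambda_\phi$.

For (2), part (1) gives (a)$\Rightarrow$(b), and constant sequences give (b)$\Rightarrow$(c). Assume (c), and let $\Theta=2^{(\theta^{|S_\cK|})}$. By Proposition \ref{translate-prop}, all sufficiently big structures are $\Theta$-Morley. By Lemma \ref{noloss-lem} and induction on $\alpha$, every $\Theta$-Morley system has rank $\geq\alpha$ for all $\alpha$.\done

As in \cite{boney}, a function $F$ determines the continuous sequence with $\daleth_0=\aleph_0$ and $\daleth_{\alpha+1}=\sup_kF(\daleth_\alpha,k)$. We take $F(\lambda,k)>\lambda$.

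\begin{cor}\label{onetype-cor}
Suppose that, for all $\theta<\lambda$ and $k<\omega$, every $\theta$-coloring of the realizations of $S_k$ in an $F(\lambda,k)$-big structure depends only on the type on some $\lambda$-big substructure. Then $\cK$ is cofinally $(\mu,\daleth_{g^+})$-\ER, with $g$ as in Theorem \ref{exact-thm}.
\end{cor}

\pf Let $\theta=2^\mu$. By induction on $\alpha$, every $\daleth_{\theta+1+\alpha}$-big structure has rank $\geq\alpha$. Also $\daleth_{g^+}$ has cofinality $g^+$.\done

Taking $S_k$ to be the types of length $k$ recovers Fact \ref{boney-fact} with its bound. If $S_\cK$ is countable, we may take each $S_k$ to be a singleton. Then it is enough to homogenize one type at a time, as in the definition of a Ramsey class.

\section{Trees of Arbitrary Height}\label{tree-sec}

\begin{theorem}\label{tree-thm}
Let $\kappa$ be weakly compact, $\gamma<\kappa$, and $|S_{\cK_\xi}|<\kappa$ for all $\xi<\gamma$. Let $T$ be a complete $\bar\cK$-tree in which every $J_t$ is ${<}\kappa$-Morley. Assume that $|T|\leq\kappa$ or that $\kappa$ is strongly compact. Then $T$ is ${<}\kappa$-Morley.
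\end{theorem}

In the next three lemmas $\kappa$ is weakly compact, and hence inaccessible. Unless $\kappa$ is strongly compact, all given sets are assumed to have size at most $\kappa$. Compactness is used only in the first lemma.

\begin{lemma}\label{reflect-lem}
Let $X$ be a $\Theta$-Morley system over $S$, where $\Theta,|S|<\kappa$. Then $X$ has a $\Theta$-Morley subsystem of size $<\kappa$.
\end{lemma}

\pf Use propositional letters $C_{x,i}$ for $x\in X$ and $i<\Theta$, and $A_{\phi,p}$ for $\phi:S\to\Theta$ and $p\in S$. Take axioms saying that each $x$ has exactly one $i$ with $C_{x,i}$, together with
$$\bigvee_{p\in S}A_{\phi,p}\qquad\text{and}\qquad A_{\phi,\tp(x)}\to\neg\bigwedge_sC_{x^s,\phi(\tp(x^s))}$$
for all $\phi$ and $x$. This $\mathbb L_{\kappa,\kappa}$-theory is satisfiable iff some $\Theta$-coloring of $X$ has no pattern, so it is unsatisfiable. By compactness, some set of fewer than $\kappa$ axioms is unsatisfiable. The elements of $X$ mentioned in these axioms generate the required subsystem.\done

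The second lemma is a polarized partition theorem. The use of rapidly increasing sizes is the usual one for such theorems; compare \cite[Appendix, \S2]{shc}. A \emph{selection} from sets $\seq{X_a:a\in A}$ is a function $\seq{x_a:a\in v}$ with $v\in[A]^{<\omega}$ and $x_a\in X_a$.

\begin{lemma}\label{product-lem}
Let $|A|<\kappa$. For $a\in A$, let $X_a$ be a ${<}\kappa$-Morley system over $F_a$, where $|F_a|<\kappa$. Let $h$ color the selections from the $X_a$ with $\theta<\kappa$ colors. Then there is a function $e$ on the selections from the $F_a$ with the following property. For every selection $\seq{W_a:a\in v}$, there are $x_a\in X_a$ of type $W_a$ such that
$$h\left(\seq{x_a^{s_a}:a\in w}\right)=e\left(\seq{W_a^{s_a}:a\in w}\right)$$
for all nonempty $w\subseteq v$ and all nonempty $s_a\subseteq\ell(W_a)$.
\end{lemma}

\pf Discard the $a$ with $F_a=\emptyset$, well-order $A$, and set $\rho=\theta+|A|+\sum_a|F_a|$. By recursion and Lemma \ref{reflect-lem}, choose a subsystem $X^0_a\subseteq X_a$ of size $<\kappa$ that is $2^{\theta_a}$-Morley, where
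$$\theta_a=2^{\rho+\sum_{b<a}|X^0_b|}.$$
We build $2^{\theta_a}$-Morley subsystems $X^0_a\supseteq X^1_a\supseteq\cdots$ such that
\begin{itemize}
\item[$(*)_m$] for selections from the $X^m_a$ with a given domain, $h$ depends on the last $m$ entries (on all entries, if there are fewer) only through their types.
\end{itemize}

{\bf This is enough:} If $|v|=m$, let $e(\seq{W_a:a\in v})$ be the common value of $h$ on the selections $x_a\in X^m_a$ of these types. Such selections exist because the systems are full. Any one of them works, since $x_a^{s_a}\in X^m_a\subseteq X^{|w|}_a$.

{\bf Construction:} The condition $(*)_0$ is vacuous. Given $(*)_m$, color $x\in X^m_a$ by the function
$$(\bar y,\bar W)\mapsto h(\bar y,x,\bar z).$$
Here $\bar y$ is empty or is a selection from the $X^m_b$ with $b<a$, $\bar W$ chooses types at exactly $m$ indices above $a$, and $\bar z$ is any realization of $\bar W$ in the systems $X^m_b$. By $(*)_m$, the value does not depend on $\bar z$. There are at most $\theta_a$ colors, and $\theta_a^{|F_a|}=\theta_a$. So Lemma \ref{noloss-lem} gives a $2^{\theta_a}$-Morley $X^{m+1}_a\subseteq X^m_a$ on which the color depends only on the type. Doing this for every $a$ gives $(*)_{m+1}$.\done

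We now describe what happens at a single node. Let $J\in\cK$ be ${<}\kappa$-Morley, where $|S_\cK|\leq\sigma<\kappa$. Let $B$ be a linear order partitioned into nonempty convex blocks $B_a$, for $a\in J$, arranged in the order of $J$. Let $c:[B]^{<\omega}\to\theta$ with $\theta<\kappa$.

A \emph{refinement} of $c$ consists of an element $a_p\in J$ of type $p$ for each $1$-type $p$, together with a coloring $d$ of $\bigcup_p[B_{a_p}]^{<\omega}$ with fewer than $\kappa$ colors. We require that, for $u\subseteq B_{a_p}$, the color $d(u)$ determines both $p$ and $c(u)$. The \emph{diagram} of such a $u$ is $\seq{d(u^s):\emptyset\neq s\subseteq|u|}$. The diagrams form a system $D$. If $W$ is the diagram of $u\subseteq B_{a_p}$, we call $p$ the \emph{sort} of $W$ and write $c(W)=c(u)$.

\begin{defin}\label{rule-def}
Let $F$ be a subsystem of $D$. A \emph{request} over $F$ is a sequence $(r;W_0,\dots,W_{k-1})$, where $r\in S_\cK$ has length $k$ and each $W_i\in F$ has sort $r^{\{i\}}$. A \emph{rule} on $F$ is a function $e$ from requests to $\theta$ such that:
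\begin{enumerate}
\item[(a)] $e(p;W)=c(W)$ for requests with $k=1$;
\item[(b)] for every request there are $b_0<\dots<b_{k-1}$ in $J$ realizing $r$, and sets $u_i\subseteq B_{b_i}$ of size $\ell(W_i)$, such that
$$c\Big(\bigcup_{i\in w}u_i^{s_i}\Big)=e\left(r^w;\seq{W_i^{s_i}:i\in w}\right)$$
for all nonempty $w\subseteq k$ and all nonempty $s_i\subseteq\ell(W_i)$.
\end{enumerate}
\end{defin}

The restriction of a rule to a subsystem is a rule. The point of the next lemma is that the refinement is chosen before we know which diagrams will be requested.

\begin{lemma}\label{node-lem}
There are a refinement of $c$ and a collection of rules, called \emph{robust}, such that:
\begin{enumerate}
\item the empty rule is robust;
\item if $F\subseteq F'$ are subsystems of $D$ of size $\leq\sigma$, then every robust rule on $F$ extends to a robust rule on $F'$.
\end{enumerate}
\end{lemma}

\pf Let $\Sigma=\theta^\sigma$. For a system $F$ with a labeling $c_F:F\to\theta$, and for $a\in J$, let
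$$X_a(F)=\{(u,W)\in[B_a]^{<\omega}\times F:|u|=\ell(W)\text{ and }c(u^s)=c_F(W^s)\text{ for all }s\}.$$
This is a system over $F$. A \emph{template} is a labeled system whose underlying set is contained in $\Sigma$. There are at most $2^\Sigma$ templates. Let $G(a)$ be the set of templates $F$ such that $X_a(F)$ is ${<}\kappa$-Morley.

Color each singleton $\{a\}\subseteq J$ by $G(a)$, and color larger sets by $0$. This uses fewer than $\kappa$ colors. By Lemmas \ref{noloss-lem} and \ref{reflect-lem}, there is a $2^\Sigma$-Morley subsystem $Z\subseteq[J]^{<\omega}$ of size $<\kappa$ such that, on $A=\bigcup Z$, the set $G(a)$ depends only on the type of $a$. Choose $a_p\in A$ of type $p$ for each $1$-type $p$.

For each template $F\notin G(a_p)$, fix a coloring $C_{p,F}$ of $X_{a_p}(F)$ with fewer than $\kappa$ colors and no pattern. For $u\in[B_{a_p}]^{<\omega}$, set
$$d(u)=\Big(p,\ c(u),\ \seq{C_{p,F}(u,W):F\notin G(a_p),\ (u,W)\in X_{a_p}(F)}\Big).$$
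Since $\kappa$ is inaccessible, this is a refinement.\medskip

{\bf Claim:} Every subsystem $F\subseteq D$ of size $\leq\Sigma$ carries a rule.

Let $F_p$ be the part of $F$ of sort $p$, labeled by $c$. Take an isomorphism $\iota:E\to F_p$ from a template $E$. We first show that $E\in G(a_p)$. For $W\in E$, choose $u_W\subseteq B_{a_p}$ with diagram $\iota(W)$. Then $(u_W,W)\in X_{a_p}(E)$, and $d(u_W^s)=d(u_{W^s})$ for all $s$. If $E\notin G(a_p)$, the definition of $d$ gives
$$C_{p,E}(u_W^s,W^s)=C_{p,E}(u_{W^s},W^s).$$
So $W\mapsto C_{p,E}(u_W,W)$ is a pattern for $C_{p,E}$, which is impossible.

It follows that $X_a(F_{\tp(a)})$ is ${<}\kappa$-Morley for \emph{every} $a\in A$. Apply Lemma \ref{product-lem} to these systems and to the coloring
$$h\left(\seq{(u_a,W_a):a\in v}\right)=c\Big(\bigcup_{a\in v}u_a\Big),$$
and let $e_0$ be the resulting function. Color $\{b_0<\dots<b_{k-1}\}\in Z$ by the function that sends $(W_0,\dots,W_{k-1})$ to the value of $e_0$ on the selection $b_i\mapsto W_i$. There are at most $2^\Sigma$ colors, so there is a pattern, which we write as $r\mapsto e(r;\cdot)$.

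Given a request, choose $\{b_0<\dots<b_{k-1}\}\in Z$ of type $r$ all of whose nonempty subsets follow this pattern, and take the $u_i$ from Lemma \ref{product-lem}. This gives (b). Condition (a) holds because $c(u)=c(W)$ whenever $(u,W)\in X_a(F_{\tp(a)})$.\hfill$\dag_{\text{Claim}}$\medskip

Call a rule on $F$, where $|F|\leq\sigma$, \emph{robust} if it extends to a rule on every subsystem $F^+\supseteq F$ of size $\leq\Sigma$. The Claim gives (1).

For (2), let $e$ be robust on $F$. There are at most $\sigma$ requests over $F'$, and so at most $\Sigma$ rules $e'$ on $F'$ that extend $e$. Suppose none is robust. For each such $e'$, choose $F_{e'}\supseteq F'$ of size $\leq\Sigma$ to which $e'$ does not extend. The subsystem $F'\cup\bigcup_{e'}F_{e'}$ has size $\leq\Sigma$, so $e$ extends to a rule on it. The restriction of that rule to $F'$ is some $e'$, and this $e'$ extends to $F_{e'}$, a contradiction.\done

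\noindent{\bf Proof of Theorem \ref{tree-thm}:} Let $B$ be the top level of $T$, and let $B_t$ be the part of $B$ above the node $t$. Let $Q$ be the system of types of members of $[B]^{<\omega}$. Every $J_t$ realizes all types of its class and $T$ is complete, so $T$ realizes all types of $\Tr(\bar\cK)$. Fix $\sigma<\kappa$ at least as large as $|\gamma|$, $|Q|$ and every $|S_{\cK_\xi}|$.\medskip

{\bf Step 1: The top level is ${<}\kappa$-Morley over $Q$.} Let $c$ color $[B]^{<\omega}$ with fewer than $\kappa$ colors. The \emph{itinerary} of a node $t$ is the sequence whose $\xi$th entry is the $1$-type of $t(\xi)$ in $J_{t\rest\xi}$. (For ordinary trees there is just one itinerary of each length.)

By recursion on length, we choose for each itinerary $\pi$ a node $t_\pi$ with that itinerary, and a coloring $c_\pi$ of $[B_{t_\pi}]^{<\omega}$ with fewer than $\kappa$ colors.
\begin{itemize}
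\item Let $t_\emptyset$ be the root, and let $c_\emptyset(u)=(c(u),\tp(u))$.
\item If $\pi$ has length $<\gamma$, apply Lemma \ref{node-lem} to $J_{t_\pi}$, the blocks $B_{t_\pi{}^\frown a}$ and the coloring $c_\pi$. We get elements $a_p$, a coloring $d_\pi$, and a notion of robust rule at $\pi$. Put $t_{\pi^\frown p}=t_\pi{}^\frown a_p$, and let $c_{\pi^\frown p}$ be the restriction of $d_\pi$ to that block.
\item If $\pi$ has limit length $\delta$, put $t_\pi=\bigcup_{\xi<\delta}t_{\pi\rest\xi}$ and $c_\pi(u)=\seq{c_{\pi\rest\xi}(u):\xi<\delta}$.
\end{itemize}
Thus, if $\pi\subsetneq\pi'$, then $c_{\pi'}(u)$ determines both $c_\pi(u)$ and $d_\pi(u)$.

For $q\in Q$, let $\pi(q)$ be the itinerary of the meet of a realization of $q$. Note that $\pi(q)\subseteq\pi(q^s)$. By induction on $\ell(q)$, we build a realization $u_q\subseteq B_{t_{\pi(q)}}$ of $q$ such that
\begin{equation}\label{cohere-eq}
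c_{\pi(q)}(u_q^s)=c_{\pi(q)}(u_{q^s})\quad\text{for all nonempty }s\subseteq\ell(q).
\end{equation}
Along with these, we build an increasing sequence of robust rules $e^n_\pi$ at each $\pi$ of length $<\gamma$.

{\bf This is enough:} By (\ref{cohere-eq}), $q\mapsto c(u_q)$ is a pattern for $c$.

{\bf Construction:} If $\ell(q)=1$, let $u_q=\{t_{\pi(q)}\}$. Let every $e^1_\pi$ be empty.

Let $n\geq2$, and suppose $u_q$ is defined whenever $\ell(q)<n$. For such $q$ and for $\pi\subsetneq\pi(q)$, let $W^\pi_q$ be the $d_\pi$-diagram of $u_q$. By (\ref{cohere-eq}) for $q$ and for $q^s$, we have
$$(W^\pi_q)^s=W^\pi_{q^s}.$$
So for each $\pi$ these diagrams form a subsystem of size $\leq\sigma$. Extend $e^{n-1}_\pi$ to a robust rule $e^n_\pi$ on it.

Now let $\ell(q)=n$ and $\pi=\pi(q)$. At its meet, a realization of $q$ splits into $k\geq2$ pieces of types $q_0,\dots,q_{k-1}$, which lie above a set of siblings of some type $r$. The data $\pi,r,q_0,\dots,q_{k-1}$ determine $q$. Each $\pi(q_i)$ extends $\pi^\frown r^{\{i\}}$, so $(r;W^\pi_{q_0},\dots,W^\pi_{q_{k-1}})$ is a request. Take sets $u_i$ for it as in Definition \ref{rule-def}(b), and put $u_q=\bigcup_{i<k}u_i$. By (a) and (b), $c_\pi(u_i)=c_\pi(u_{q_i})$. Hence $u_i$ realizes $q_i$, and $u_q$ realizes $q$.

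To check (\ref{cohere-eq}), let $w$ index the pieces that $s$ meets, and let $s_i$ be the positions it picks out in piece $i$. Then
$$c_\pi(u_q^s)=e^n_\pi\left(r^w;\seq{W^\pi_{q_i^{s_i}}:i\in w}\right).$$
If $|w|=1$, the right side is $c_\pi(u_{q^s})$ by (a). If $|w|\geq2$, then $\pi(q^s)=\pi$, and the displayed request is the one used to define $u_{q^s}$. The rules at $\pi$ extend one another, so the right side is again $c_\pi(u_{q^s})$.\medskip

{\bf Step 2: The whole tree.} Let $c$ color $[T]^{<\omega}$ with fewer than $\kappa$ colors. For $u=\{y_0<\dots<y_{n-1}\}\subseteq B$, let $c'(u)$ be the function
$$z\mapsto c(\{y_i\rest\xi:(i,\xi)\in z\})\qquad\text{on }[n\times(\gamma+1)]^{<\omega}.$$
By Step 1, $c'$ has a pattern. Call $u$ \emph{obedient} if all its nonempty subsets follow this pattern. Call $v\in[T]^{<\omega}$ \emph{covered} if it consists of initial segments of members of an obedient set. Subsets of covered sets are covered. Every type has a covered realization: extend any realization to the top level, and take an obedient set of the resulting type. So it remains to see that covered sets $v,v'$ of the same type have the same color.

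Let $u,u'$ be obedient sets covering them. We may assume that $u'$ has exactly one member above each maximal node of $v'$, and no others. Every $J_t$ realizes every $1$-type, so we can extend the maximal nodes of $v$ to a set $u''\subseteq B$ such that $(v,u'')$ has the same type as $(v',u')$. Take an obedient realization of the type of $u\cup u''$. The copy of $v$ below it has color $c(v)$, as computed from the copy of $u$. It has color $c(v')$, as computed from the copy of $u''$. Hence $c(v)=c(v')$.\hfill$\dag_{\text{Theorem \ref{tree-thm}}}$\medskip

\begin{cor}\label{tree-cor}\
\begin{enumerate}
\item If there is a proper class of strongly compact cardinals and every $\cK_\xi$ is an \ER{} class, then $\Tr(\bar\cK)$ is a cofinal \ER{} class.
\item If $\kappa$ is weakly compact and $\gamma,\mu<\kappa$, then $\cK^{\gamma-tr}$ is $(\mu,\kappa)$-\ER. So if there is a proper class of weakly compact cardinals, then every $\cK^{\gamma-tr}$ is a cofinal \ER{} class.
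\end{enumerate}
\end{cor}

\pf For (1), given $\mu$, take a strongly compact $\kappa$ above $\mu$, $\gamma$ and every $|S_{\cK_\xi}|$. Take $\lambda$ such that the $\lambda$-big members of every $\cK_\xi$ are $\kappa$-Morley. By Theorem \ref{tree-thm}, $\lambda$-big trees are $2^\mu$-Morley.

For (2), a $\kappa$-big tree of successor height has a complete subtree with $|J_t|=\kappa$ for all $t$. This subtree has size at most $\kappa$, so Fact \ref{morley-fact} and Theorem \ref{tree-thm} apply. At limit height, add the branches as a top level and extend the coloring arbitrarily.

In both cases, finish with Proposition \ref{translate-prop} and Theorem \ref{exact-thm}(2).\done

\section{Further results}\label{further-sec}

\subsection{The converse fails}

\begin{prop}\label{nocomb-prop}
If $\gamma>\omega$, then $\cK^{\gamma-tr}$ is not combinatorial \ER{} for any bigness notion.
\end{prop}

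\pf Suppose $F$ is a witness. Let $\lambda=F(\aleph_1,1)+\aleph_1$, and let $I$ be $F(\lambda,2)$-big. Following Sierpi\'nski, fix a well-ordering $<^*$ of $I$ and color pairs by whether $<^*$ agrees with the lexicographic order. Let $J$ be $\lambda$-big and homogeneous. For $x\in J$ on level $\omega$, let
$$K(x)=\{k<\omega:\text{some }y\in J\text{ on level }\omega\text{ has }x<^*y\text{ and }x\wedge y\text{ on level }k\}.$$
Suppose $k<l$ are in $K(x)$, with witnesses $y_k$ and $y_l$. Then $(y_l,y_k)$ has the same type as $(x,y_k)$, so $y_l<^*y_k$. Hence $K(x)$ is finite.

Color $x$ by $\max(K(x)\cup\{0\})$, and color the other nodes by $0$. In some $\aleph_1$-big $J'\subseteq J$, all nodes on level $\omega$ have one color $m$. But $J'$ realizes all types, so two such nodes have their meet on level $m+1$. The $<^*$-smaller one has color at least $m+1$, a contradiction.\done

For classes that are not closed under substructures, the converse of Fact \ref{boney-fact} fails for a simple reason. Dense linear orders are \ER{} by Fact \ref{morley-fact}, and \cite{boney} notes that they are not combinatorial. The next theorem covers universal classes.

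\begin{theorem}[ZFC]\label{converse-thm}
There is a universal class in a countable language that is a cofinal \ER{} class, but is not combinatorial \ER{} for any bigness notion.
\end{theorem}

\pf If there is a proper class of weakly compact cardinals, use $\cK^{(\omega+1)-tr}$, Corollary \ref{tree-cor} and Proposition \ref{nocomb-prop}. So suppose there is no weakly compact cardinal above $\mu$.

For a linear order $L$, let $FS(L)$ be the structure on $[L]^{<\omega}$, ordered by size and then lexicographically, with predicates for the sizes and the union operation. For each $i<\omega$, add the function sending $u$ to the singleton of its $i$th element (or to $u$, if there is none). Every substructure of $FS(L)$ has the form $FS(L')$, so these structures form a universal class. Call $FS(L)$ $\lambda$-big if $|L|\geq\lambda$.

Given a coloring of $[FS(L)]^{<\omega}$, color $u\in[L]^{<\omega}$ by the list of colors of the nonempty subsets of $FS(u)$. The type of $v\subseteq FS(L)$ determines the size of $\bigcup v$ and the position of $v$ in $FS(\bigcup v)$. So a pattern for the new coloring gives one for the old. By Fact \ref{morley-fact} and Theorem \ref{exact-thm}, the class is cofinally \ER.

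Suppose it is combinatorial for some bigness notion. An $\aleph_0$-big $FS(L')$ realizes all types, so $L'$ is infinite. Colorings of single elements therefore give a cardinal $\lambda$ with $\lambda\to(\omega)^{<\omega}_{2^\mu}$.

We finish with the argument of Reinhardt and Silver (see \cite[\S9]{kanamori}). Take a large regular $\chi$ and indiscernibles $\alpha_0<\alpha_1<\cdots$ below $\lambda$ for $(H_\chi,\in,<^*,\xi)_{\xi\leq\mu}$, where $<^*$ is a well-ordering. Let $N$ be the transitive collapse of their Skolem hull. Shifting the indiscernibles gives an elementary $j:N\to N$ with critical point $\nu>\mu$. As usual, $\nu$ is inaccessible in $N$. It also has the tree property in $N$: if $U\in N$ is a $\nu$-tree on $\nu$, then a node on level $\nu$ of $j(U)$ gives a cofinal branch of $U$ in $N$. By elementarity there is a weakly compact cardinal above $\mu$, a contradiction.\done

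\subsection{The levels must be well-ordered}
For a linear order $\Delta$, let $\cK^{\Delta-um}$ be the class of ultrametric spaces with nonzero distances in $\Delta$, ordered so that balls are convex. It has one relation for each distance. These spaces are the sets of leaves of trees whose levels are indexed by the reverse of $\Delta$.

\begin{prop}
Assume there is a proper class of weakly compact cardinals. Then $\cK^{\Delta-um}$ is an \ER{} class for some bigness notion iff $\Delta$ has no infinite increasing sequence. The forward direction holds in ZFC.
\end{prop}

\pf If $\Delta$ is the reverse of an ordinal $\gamma$, call a space $\lambda$-big if it contains a copy of ${}^\gamma\lambda$. Step 1 in the proof of Theorem \ref{tree-thm} shows that the class is \ER.

Suppose instead that $\delta_0<\delta_1<\cdots$ in $\Delta$. In any space, being at distance $\leq\delta_n$ for some $n$ is an equivalence relation. Choose a representative of each class. Color $x$ by the least $n$ such that $x$ is within $\delta_n$ of its representative. No two points of color $n$ are at distance $\delta_{n+1}$, so there is no pattern.\done

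\section{Applications}\label{app-sec}

By \cite[Theorem 4.7]{boney}, every cofinal \ER{} class yields blueprints in Abstract Elementary Classes. We give further classes to which this now applies.

\subsection{Trees with unnamed levels}
Although $\cK^{str}$ has a finite language, our proof for it uses trees of uncountable height. The step from named to unnamed levels is standard; see \cite{kks} and, for a version that uses the \ER{} Theorem, \cite[Theorem 4.8]{kamsma}.

\begin{theorem}\label{str-thm}
If $\kappa>\mu$ is weakly compact, then $\cK^{str}$ is $(\mu,\kappa)$-\ER.
\end{theorem}

\pf Let $\gamma=\beth_{(2^\mu)^+}<\kappa$. It is enough to find a pattern for a $2^\mu$-coloring $c$ of the finite subsets of $T={}^{<\gamma}\kappa$. By Corollary \ref{tree-cor}, there is a pattern $\phi$ for $c$ when $T$ is viewed in $\cK^{\gamma-tr}$.

For a $\cK^{str}$-type $p$, let $h(p)$ be the number of levels occupied by the meet closure of a realization. For $E\subseteq\gamma$ of size $h(p)$, let $p[E]$ be the $\cK^{\gamma-tr}$-type obtained by placing these levels at $E$. Each restriction $p[E]^s$ has the form $p^s[E']$ with $E'\subseteq E$.

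Color $E\in[\gamma]^{<\omega}$ by $\seq{\phi(p[E]):h(p)=|E|}$. There are at most $2^\mu$ colors. By Fact \ref{morley-fact}, there is a function $\psi$ such that each $p$ has an $E$ with $\phi(p[E]^s)=\psi(p^s)$ for all $s$. A realization of $p[E]$ that follows $\phi$ then follows $\psi$. So $\psi$ is a pattern for $c$ in $\cK^{str}$.\done

\subsection{Ramsey classes}
Let $\cK$ and $\cK'$ be locally finite ordered universal classes with finitely many types of each length. Say that $\cK$ is \emph{interpretable in} $\cK'$ if fixed quantifier-free formulas define, in each $I\in\cK'$, a structure $\Gamma(I)\in\cK$ on a subset of $I^d$, and every finite member of $\cK$ embeds into some $\Gamma(I)$. Call a member of $\cK$ $\lambda$-big if it contains a copy of $\Gamma(I)$ for some $\lambda$-big $I$.

\begin{prop}\label{transfer-prop}
Suppose $\cK$ is interpretable in an \ER{} class $\cK'$. Then $\cK$ is an \ER{} class iff its finite members form a Ramsey class. In that case, $\cK$ is $(\mu,\chi)$-\ER{} whenever $\cK'$ is.
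\end{prop}

\pf Suppose $J\in\cK$ is $\aleph_0$-Morley and $A,B\in\cK$ are finite. Then every $2$-coloring of the copies of $A$ in $J$ is constant inside some copy of $B$. By compactness, a finite substructure of $J$ has the same property. This gives the forward direction.

Conversely, let $I\in\cK'$ be $\theta$-Morley and let $c$ be a $\theta$-coloring of $[\Gamma(I)]^{<\omega}$. The \emph{code} of $v\in[\Gamma(I)]^{<\omega}$ is the quantifier-free type in $I$ of the concatenation of its members. It determines the type of $v$ and the codes of the $v^s$, and there are finitely many codes of each length. Color $u\in[I]^{<\omega}$ by the list of the colors $c(v)$ with $v\subseteq u^d$. A pattern for this coloring gives a function $\phi$ such that every code is realized by some $v$ with $c(v^s)=\phi(\operatorname{code}(v^s))$ for all $s$.

Since $I$ realizes all types, every finite member of $\cK$ embeds into $\Gamma(I)$. Fix $n$, and apply the Ramsey property once for each type of length $\leq n$. We get a finite substructure of $\Gamma(I)$ that realizes all these types, and in which the code of a set of size $\leq n$ depends only on its type. By K\"onig's Lemma, there is a map $\eta$ that sends each $p\in S_\cK$ to a code of type $p$ and commutes with restrictions. Then $\phi\circ\eta$ is a pattern for $c$.\done

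\begin{cor}\label{ramsey-cor}
Assume there is a proper class of weakly compact cardinals. A class interpretable in $\cK^{str}$ is a cofinal \ER{} class iff its finite members form a Ramsey class. For classes interpretable in linear orders the same holds in ZFC, and the Ramsey ones are $(\mu,\beth_{(2^\mu)^+})$-\ER.
\end{cor}

\pf Combine Proposition \ref{transfer-prop} with Theorem \ref{str-thm}, Fact \ref{morley-fact} and Theorem \ref{exact-thm}.\done

The first statement covers lexicographically ordered meet-trees, which index strongly indiscernible trees \cite{scow}, and convexly ordered $C$-relations \cite{bodirsky}. The second covers the class of sets with $n$ linear orders, which is Ramsey \cite{bodirsky}. Here $\Gamma(L)$ is $L^n$, with the $i$th order comparing the $i$th coordinates first. This supplies a bigness notion that expresses the independence of the orders, as called for in \cite[Section 3.1]{boney}.

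\end{document}
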